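# Differential Game Logic Is Complete for Robust Hybrid Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the uniform substitution calculus for *differential game logic* (dGL), together with known axioms for differential equations, proves every *robustly valid* formula without an oracle. A formula is robustly valid if it survives some positive amount of adversarial noise, small on bounded regions, in its differential equations and between the rounds of its loops. The theorem covers unbounded time, quantifiers, and arbitrary nestings of both players' loops. Assignments, tests, evolution domains, preconditions, and postconditions are read exactly, with no topological assumptions.

Completeness follows from an elimination theorem: between the truth sets of a formula at any two noise levels lies a computable formula of real arithmetic that provably implies it. In particular, the amount of noise that a hybrid game tolerates is a computable real number. The main tool is a cover of semialgebraic sets by almost convex pieces. Robust validity is $\Sigma^0_1$-complete, and no effective calculus is complete if either kind of noise is omitted.

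## 1 Introduction

Tarski's *quantifier elimination* turns every first-order statement about real polynomials into a quantifier-free one, which makes real arithmetic decidable [20]. *Differential game logic* (dGL) [11] adds formulas $\langle\alpha\rangle\phi$, which say that player Angel can win the hybrid game $\alpha$ with objective $\phi$. These modalities cannot be eliminated, because a single loop or differential equation already defines the integers.

Platzer's uniform substitution calculus [13] reduces a dGL prover to a short list of axioms, one substitution mechanism, and real arithmetic. It does not determine what such a prover can prove. Its completeness theorem is relative to an oracle for a logic that expresses every dGL formula, and no such oracle can be implemented. Completeness without an oracle is known for special questions with only one player, such as invariants of differential equations [16], their open properties over bounded time [14], and robust reachability in hybrid systems [1].

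This paper shows that no oracle is needed for any property of a hybrid game that tolerates some noise. Write $[\![\phi]\!]_\varepsilon$ for the states in which $\phi$ holds despite noise of level $\varepsilon$. For any two levels $\varepsilon_0<\varepsilon$, Theorem 9 computes a formula $Y$ of real arithmetic with

$$[\![\phi]\!]_\varepsilon\ \subseteq\ Y\ \subseteq\ [\![\phi]\!]_{\varepsilon_0}\qquad\text{and}\qquad \vdash Y\to\phi .$$

So hybrid games can be eliminated, with proof, up to an arbitrarily small change of the noise level.

Noise enters only in the velocities of differential equations and in the state between two rounds of a loop. It is small in the sense of uniform convergence on compact sets, so a robust property cannot rely on precise behavior arbitrarily far out. Everything else is exact. For example, both of the following formulas are robustly valid:

$$x^2+y^2\le1\to[x'=y-x,\ y'=-x-y^3]\ x^2+y^2\le1$$

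$$-1\le x\le0\to\langle(v:=2\cup v:=x^2+1)^d;\ x'=v\ \&\ x\le0\rangle\ x=0$$

The first has no gap between its initial and its unsafe states. In the second, the target has empty interior and lies on the boundary of the evolution domain.

This exactness is the main difficulty. Evolution domains may have cusps, pinholes, or parts of lower dimension, and approximating them by a grid changes which states can be reached. The proof therefore has four steps:

1. Cover every semialgebraic set by pieces in which any two points are joined by an almost straight curve.
2. Use these pieces to trap noisy reachability, for unbounded time, in a semialgebraic relation.
3. Extract invariants and time bounds, which prove safety and liveness of differential equations.
4. Eliminate the loops of both players by finite iterations.

## 2 Preliminaries: Differential Game Logic

This section recalls dGL [11, 13] and fixes the calculus.

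### 2.1 Syntax

Hybrid games $\alpha,\beta$ and formulas $\phi,\psi$ are given by

$$\alpha,\beta::= x:=e\mid x'=f\,\&\,Q\mid ?\phi\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d$$

$$\phi,\psi::= e\ge0\mid\neg\phi\mid\phi\wedge\psi\mid\exists x\,\phi\mid\langle\alpha\rangle\phi$$

Here $e$ is a polynomial with rational coefficients, and $x'=f$ is a system of differential equations with such polynomials as right-hand sides. A formula without modalities is *arithmetic*. The evolution domain $Q$ is a quantifier-free arithmetic formula, omitted when it is *true*. The formula $[\alpha]\phi$ abbreviates $\neg\langle\alpha\rangle\neg\phi$ and says that Angel's opponent Demon can achieve $\phi$.

The results concern these concrete formulas. The uninterpreted symbols of [13] only serve to state the axioms. A game *writes* the variables on the left-hand sides of its assignments and differential equations outside tests.

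### 2.2 Semantics

Fix finitely many variables that include those under consideration, so that states are points of $\mathbb R^d$. The set of states satisfying $\phi$ is $[\![\phi]\!]$. In particular, $[\![\langle\alpha\rangle\phi]\!]=\langle\alpha\rangle[\![\phi]\!]$, where Angel's winning region $\langle\alpha\rangle X$ is defined as follows.

- $\langle x:=e\rangle X$ is the preimage of $X$ under the assignment.
- $\langle x'=f\,\&\,Q\rangle X$ contains the states from which a solution of some duration $\ge0$ stays in $Q$ and ends in $X$.
- $\langle?\phi\rangle X=[\![\phi]\!]\cap X$, $\ \langle\alpha\cup\beta\rangle X=\langle\alpha\rangle X\cup\langle\beta\rangle X$, and $\langle\alpha;\beta\rangle X=\langle\alpha\rangle\langle\beta\rangle X$.
- $\langle\alpha^*\rangle X=\mu Z.\,X\cup\langle\alpha\rangle Z$ and $\langle\alpha^d\rangle X=(\langle\alpha\rangle X^\complement)^\complement$.

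The symbols $\mu$ and $\nu$ denote least and greatest fixpoints, and $|\cdot|$ is the Euclidean norm.

A set is *semialgebraic* if an arithmetic formula defines it. Such a set is identified with a quantifier-free defining formula. By Tarski's theorem, first-order operations on semialgebraic sets are computable and inclusions between them are decidable.

### 2.3 Axioms

The relation $\vdash$ is provability from three groups of known axioms. The letters $P,Q,G,J$ stand for quantifier-free arithmetic formulas.

The first group is the dGL calculus [13]. It contains first-order logic and real arithmetic, and uniform substitution provides all instances of

$$\begin{array}{ll}
\langle x:=e\rangle P(x)\leftrightarrow P(e) & \langle?\psi\rangle\phi\leftrightarrow\psi\wedge\phi\\
\langle\alpha\cup\beta\rangle\phi\leftrightarrow\langle\alpha\rangle\phi\vee\langle\beta\rangle\phi\qquad & \langle\alpha;\beta\rangle\phi\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\phi\\
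\langle\alpha^*\rangle\phi\leftrightarrow\phi\vee\langle\alpha\rangle\langle\alpha^*\rangle\phi & \langle\alpha^d\rangle\phi\leftrightarrow[\alpha]\phi
\end{array}$$

$$\text{(M)}\ \ \frac{\phi\to\psi}{\langle\alpha\rangle\phi\to\langle\alpha\rangle\psi}\qquad\qquad\text{(FP)}\ \ \frac{\phi\vee\langle\alpha\rangle\psi\to\psi}{\langle\alpha^*\rangle\phi\to\psi}$$

Their duals for $[\alpha]$ follow by contraposition. The dual of FP is *loop induction*, which infers $\psi\to[\alpha^*]\phi$ from $\psi\to\phi\wedge[\alpha]\psi$.

The second group consists of the axioms of differential dynamic logic for assignments and differential equations [12, 16]. They are used only through Theorem 1 and the following formulas, where $\alpha$ is an assignment or a differential equation:

$$\begin{array}{lll}
\text{(K)} & [\alpha](\phi\to\psi)\to([\alpha]\phi\to[\alpha]\psi)\\
\text{(V)} & P\to[\alpha]P & \text{if }\alpha\text{ writes no variable of }P\\
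\text{(DW)} & [x'=f\,\&\,Q]Q\\
\text{(DG)} & [x'=f\,\&\,Q]P\to[x'=f,t'=1\,\&\,Q]P\quad & \text{if }t\text{ is fresh}
\end{array}$$

**Theorem 1 (Invariant completeness, Platzer and Tan [16]).** *If $J\to[x'=f\,\&\,Q]J$ is valid, then it is provable.*

The third group consists of three liveness axioms of Tan and Platzer [19], where $t$ is fresh and $T,R$ are rational:

$$\begin{array}{ll}
\text{(BEx)} & \langle x'=f,t'=1\rangle(t>T\vee|x|>R)\\
\text{(K\&)} & [x'=f\,\&\,\neg P]\neg G\to(\langle x'=f\rangle G\to\langle x'=f\rangle P)\\
\text{(SAR)} & [x'=f\,\&\,\neg(P\wedge Q)]Q\to(\langle x'=f\rangle P\to\langle x'=f\,\&\,Q\rangle P)
\end{array}$$

BEx holds because bounded solutions exist forever. K& says that a solution that cannot reach $G$ while avoiding $P$, but does reach $G$, reaches $P$. SAR holds because an analytic solution enters and leaves a semialgebraic set only finitely often in bounded time. The whole calculus is sound, and its proofs can be checked by an algorithm.

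Rule M can be used under assumptions that the game does not affect.

**Lemma 2 (Monotonicity in context).** *Suppose $\alpha$ writes no variable of $P$ and $\vdash P\to(\phi\to\psi)$. Then $\vdash P\to(\langle\alpha\rangle\phi\to\langle\alpha\rangle\psi)$ and $\vdash P\to([\alpha]\phi\to[\alpha]\psi)$.*

*Proof.* The proof is by induction on $\alpha$, for all $\phi,\psi$. The two claims follow from each other by contraposition. For assignments and differential equations, the second claim follows by V, M, and K. Tests, choices, compositions, and duals follow from their axioms and the induction hypothesis.

For $\alpha^*$, let $\chi$ be $P\to\langle\alpha^*\rangle\psi$. Then $\vdash\phi\to\chi$. The induction hypothesis gives $\vdash P\to(\langle\alpha\rangle\chi\to\langle\alpha\rangle\langle\alpha^*\rangle\psi)$, hence $\vdash\langle\alpha\rangle\chi\to\chi$. Rule FP yields $\vdash\langle\alpha^*\rangle\phi\to\chi$. ∎

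## 3 Robust Semantics

In the robust semantics, noise always works against the player who claims to win. For a list $x$ of variables, an *$x$-fiber* is the set of all states with given values for the other variables.

A curve $\gamma:[0,T]\to\mathbb R^d$ with $T\ge0$ is *tame* if it is Lipschitz and, for every real polynomial $p$, the interval $[0,T]$ splits into finitely many points and intervals on which $p(s,\gamma(s))$ has constant sign. Analytic curves and Lipschitz semialgebraic curves are tame, and so are concatenations of tame curves.

**Definition 1 (Noisy solutions).** Let $z$ be the vector of all variables occurring in $x'=f$, including $x$. An *$(\varepsilon,R)$-solution* is a tame curve $\gamma$ within one $x$-fiber such that

$$|\dot\gamma(s)-f(\gamma(s))|\le\varepsilon\quad\text{for almost all }s\text{ at which }|z|<R .$$

An *$\varepsilon$-solution* is an $(\varepsilon,1/\varepsilon)$-solution. An *infinite* solution is a curve on $[0,\infty)$ whose initial segments are solutions.

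Exact solutions are $(\varepsilon,R)$-solutions. Every $\varepsilon$-solution has an infinite extension: continue exactly, and stand still if $|z|\ge1/\varepsilon$ is ever reached.

Fix a finite, possibly empty, set of *protected* polynomials whose signs are immune to noise between rounds. For example, protecting $m$ and $m-1$ keeps a Boolean mode variable $m$ exact. All results up to Corollary 12 hold for every choice of this set.

**Definition 2 (Noise between rounds).** Let $\kappa(u)=u/(1+|u|)$. For a loop $\alpha^*$, two states are *$\varepsilon$-close* if they agree on all variables that $\alpha$ does not write, give every protected polynomial the same sign, and give every variable values whose images under $\kappa$ differ by at most $\varepsilon$. The set $N_\varepsilon Z$ contains the states all of whose $\varepsilon$-close states are in $Z$.

**Definition 3 (Robust semantics).** Let $0<\varepsilon\le1$. To define $[\![\phi]\!]_\varepsilon$, push negations inward. Literals, $\wedge$, $\vee$, $\exists$, and $\forall$ have their usual meaning, and

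$$[\![\langle\alpha\rangle\phi]\!]_\varepsilon=\langle\alpha\rangle_\varepsilon[\![\phi]\!]_\varepsilon\qquad\qquad[\![[\alpha]\phi]\!]_\varepsilon=[\alpha]_\varepsilon[\![\phi]\!]_\varepsilon .$$

The winning regions are these:

| game | Angel: $\langle\cdot\rangle_\varepsilon X$ | Demon: $[\cdot]_\varepsilon X$ |
|---|---|---|
| $x:=e$ | $\langle x:=e\rangle X$ | $\langle x:=e\rangle X$ |
| $?\phi$ | $[\![\phi]\!]_\varepsilon\cap X$ | $[\![\neg\phi]\!]_\varepsilon\cup X$ |
| $\alpha\cup\beta$ | $\langle\alpha\rangle_\varepsilon X\cup\langle\beta\rangle_\varepsilon X$ | $[\alpha]_\varepsilon X\cap[\beta]_\varepsilon X$ |
| $\alpha;\beta$ | $\langle\alpha\rangle_\varepsilon\langle\beta\rangle_\varepsilon X$ | $[\alpha]_\varepsilon[\beta]_\varepsilon X$ |
| $\alpha^d$ | $[\alpha]_\varepsilon X$ | $\langle\alpha\rangle_\varepsilon X$ |
| $\alpha^*$ | $\mu Z.\,X\cup\langle\alpha\rangle_\varepsilon N_\varepsilon Z$ | $\nu Z.\,X\cap[\alpha]_\varepsilon N_\varepsilon Z$ |

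A state is in $[x'=f\,\&\,Q]_\varepsilon X$ iff every $\varepsilon$-solution that starts there and stays in $Q$ ends in $X$. It is in $\langle x'=f\,\&\,Q\rangle_\varepsilon X$ iff every infinite $\varepsilon$-solution $\gamma$ that starts there has a *winning time*, that is, an $s$ with $\gamma([0,s])\subseteq Q$ and $\gamma(s)\in X$.

A formula $\phi$ is *robustly valid* iff $[\![\phi]\!]_\varepsilon=\mathbb R^d$ for some $\varepsilon>0$.

Allowing all Lipschitz curves instead of tame ones would only shrink $[\![\phi]\!]_\varepsilon$. The completeness theorem therefore also applies to robustness against arbitrary measurable disturbances.

**Lemma 3 (Monotonicity and locality).** *The sets $\langle\alpha\rangle_\varepsilon X$ and $[\alpha]_\varepsilon X$ grow with $X$. These sets and $[\![\phi]\!]_\varepsilon$ grow as $\varepsilon$ decreases. If $x$ includes all variables written by $\alpha$, then the part of either winning region in an $x$-fiber depends only on the part of $X$ in that fiber.*

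*Proof.* The proof is by structural induction. Decreasing $\varepsilon$ only removes noisy solutions and close pairs. Both kinds of noise stay within an $x$-fiber, and fixpoints of an operator that acts on each fiber separately are computed on each fiber separately. ∎

## 4 Almost Convex Covers

Velocity noise lets a solution follow any curve whose direction is nearly right. This section cuts a semialgebraic set into pieces within which such curves exist.

Sets $A\subseteq\mathbb R^k\times\mathbb R^n$ are viewed as families of fibers $A_c\subseteq\mathbb R^n$. Openness, closure, and boundary are taken fiberwise. In this section, a *curve* is a continuous semialgebraic curve, with real coefficients allowed, within one fiber. Statements about its derivative may fail at finitely many points.

The proofs use *cell decomposition* [4, Chapters 3 and 7]. Given finitely many semialgebraic sets and functions, space has a finite cylindrical partition into $C^1$ cells such that each set is a union of cells and each function is $C^1$ on each cell of its domain. Each cell is a *graph* $\{y=g\}$ or a *band* $\{g<y<h\}$ over a base cell. Here $y$ is the last coordinate, and bands may have $g=-\infty$ or $h=\infty$. Nonempty fibers of cells are again $C^1$ cells. These properties are first-order, so such a partition can be computed by search. All constants below can be chosen real algebraic, which keeps the constructions effective.

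**Definition 4 (Almost convex sets).** A set $A$ is *$\delta$-convex* if, for all $c$, all $a\in A_c$, and all $b$ in the closure of $A_c$, there is a curve $\gamma:[0,1]\to\mathbb R^n$ from $a$ to $b$ with

$$\gamma([0,1))\subseteq A_c\qquad\text{and}\qquad|\dot\gamma-(b-a)|\le\delta|b-a| .$$

The first step is a version with parameters of Kurdyka's decomposition [7], whose method the proof follows. A function $g$ on a set $B$ has *slope at most $L$* if $|\frac{d}{ds}g(\beta(s))|\le L|\dot\beta(s)|$ for all curves $\beta$ in $B$.

**Lemma 4 (Bounded slopes).** *Let $S\subseteq\mathbb R^k\times\mathbb R^n$ be semialgebraic and $n\ge1$. Then $S$ is, computably, a finite union of graphs and bands, each in its own orthonormal coordinates of $\mathbb R^n$. Their bases are semialgebraic, and their finite defining functions are continuous, semialgebraic, and of bounded slope.*

*Proof.* Choose $0<\theta\le\frac12$ such that, for any $2n$ unit vectors $e_i$, some unit vector $v$ satisfies $|e_i\cdot v|\ge2\theta$ for all $i$. This is possible because each $e_i$ excludes less than a fraction $1/(2n)$ of the sphere when $\theta$ is small. Call a semialgebraic set *thin* if its fibers have empty interior. Call it *flat*, with unit normal $e$, if all curves in it satisfy $|e\cdot\dot\gamma|\le\theta|\dot\gamma|$.

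*Step 1: Every thin set is a finite union of flat sets.* Decompose it into $C^1$ cells, whose fibers have dimension less than $n$. For each cell and each $e$ in a finite $\theta$-dense subset of the sphere, take the points at which all tangent vectors $w$ of the fiber satisfy $|e\cdot w|\le\theta|w|$. These sets are flat. They cover the cell because every tangent space has a unit normal.

*Step 2: $S$ is the union of a thin set and finitely many open sets, each of whose boundaries is covered by at most $2n$ flat sets.* Use induction on $n$ with $\theta$ fixed. The case $n=0$ is trivial. Decompose $S$ into cells. Each cell that is not thin is a band $\{g<y<h\}$.

By Step 1, its base splits into finitely many parts over which the graphs of $g$ and $h$, where finite, are flat. Apply the induction hypothesis to each part. The band over a thin set is thin. The band over one of the resulting open sets $B$ is open. Its boundary lies in the two graphs and in the cylinders over the $2(n-1)$ flat sets covering the boundary of $B$. These cylinders are flat.

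*Step 3: Change coordinates.* Let $A$ be one of the open sets from Step 2. Choose the last coordinate axis $v$ such that $|e\cdot v|\ge2\theta$ for the normals $e$ of its flat sets. Then none of these sets contains a vertical segment. Take a cell decomposition compatible with $A$, its boundary, and the flat sets.

Over each base cell, the boundary of $A$ consists of finitely many graphs, each within a flat set. They cut the cylinder into bands, and each band is either contained in $A$ or disjoint from it. So $A$ is a finite union of such bands. For the thin set, apply Step 1 and use the normal of each flat part as its last axis. All cells of that part are then graphs.

Finally, a curve $\gamma=(\beta,G)$ in any of these graphs satisfies

$$2\theta|\dot G|-|\dot\beta|\le|e\cdot\dot\gamma|\le\theta|\dot\beta|+\theta|\dot G| .$$

So the slope is at most $(1+\theta)/\theta$. ∎

Making the slopes almost constant turns these graphs and bands into almost convex sets.

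**Lemma 5 (Almost convex cover).** *Given a semialgebraic $S\subseteq\mathbb R^k\times\mathbb R^n$ and a rational $0<\delta\le1$, one can compute finitely many $\delta$-convex semialgebraic sets whose union is $S$.*

*Proof.* The proof is by induction on $n$, the case $n=0$ being trivial. By Lemma 4, assume that $S$ is a graph or band over a base $B$, with functions $g,h$ of slope at most $L$. Put $\lambda=\delta/(6+2L)$. Statements about $g$ and $h$ apply when they are finite.

Split $B$ into $C^1$ cells on which $g$ and $h$ are $C^1$. Their gradients along the fibers have norm at most $L$, since every tangent vector of a cell is tangent to a $C^1$ curve in it. Split further so that each gradient stays within $\lambda$ of a constant vector of norm at most $L$. Then apply the induction hypothesis to each part. So we may assume that $B$ is $\lambda$-convex and that, for some constant $e$ with $|e|\le L$, all curves $\beta$ in $B$ satisfy

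$$\Big|\frac{d}{ds}g(\beta(s))-e\cdot\dot\beta(s)\Big|\le\lambda|\dot\beta(s)| , \tag{1}$$

and likewise for $h$. By $\lambda$-convexity, $g$ and $h$ are $2L$-Lipschitz on each fiber of $B$. So they extend continuously to its closure.

It remains to show that $S$ is now $\delta$-convex. Within one fiber, let $a=(p,y_0)$ be in $S$ and let $b=(q,y_1)$ be in its closure. If $p=q$, the straight segment works.

Otherwise put $\ell=|q-p|$, and let $\beta$ be the curve from $p$ to $q$ given by $\lambda$-convexity. Put $G=g\circ\beta$ and $H=h\circ\beta$. By (1), $\dot G$ stays within $(2+L)\lambda\ell$ of $e\cdot(q-p)$. Hence the values of $\dot G$ lie in an interval of length $\Delta=(4+2L)\lambda\ell$, and the same holds for $\dot H$.

If $S$ is a graph, take $\gamma=(\beta,G)$. The mean of $\dot G$ is $y_1-y_0$, so $|\dot G-(y_1-y_0)|\le\Delta$.

If $S$ is a band, clamp the line $\Lambda(s)=y_0+s(y_1-y_0)$ into it:

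$$Z=\max(G,\min(\Lambda,H)).$$

Then $Z(0)=y_0$ and $Z(1)=y_1$. Suppose $G>\Lambda$ somewhere. Since $G\le\Lambda$ at both ends, $\dot G-\dot\Lambda$ takes both signs, so $|\dot G-\dot\Lambda|\le\Delta$ throughout. The same argument applies if $H<\Lambda$ somewhere. Hence $|\dot Z-(y_1-y_0)|\le\Delta$.

To move $Z$ off the boundary, let $M$ be $(G+H)/2$, $G+1$, $H-1$, or $0$, according to which of $G,H$ are finite. Take

$$\gamma(s)=\big(\beta(s),\ Z(s)+\xi s(1-s)(M(s)-Z(s))\big)$$

with $0<\xi<1$. This curve runs from $a$ to $b$ and lies in $S$ for $s<1$. Since $M$ and $Z$ are Lipschitz, a small $\xi$ changes the derivative by at most $\lambda\ell$.

In both cases, $|\dot\gamma-(b-a)|\le\lambda\ell+\Delta+\lambda\ell=\delta\ell\le\delta|b-a|$. ∎

## 5 Differential Equations

Fix a differential equation $x'=f$ with $x\in\mathbb R^n$, its vector $z$ of occurring variables, and a semialgebraic domain $Q$. Fibers in this section are $x$-fibers.

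### 5.1 Reachability

Fix rationals $0<\varepsilon_0<\varepsilon$ and $0<R<R_0$. Call $(\varepsilon_0,R_0)$-solutions *fine* and $(\varepsilon,R)$-solutions *coarse*. The next lemma places a semialgebraic relation between fine and coarse reachability. That relation is also closed under fine solutions, which is what later makes it an invariant.

**Lemma 6 (Reachability).** *One can compute a semialgebraic relation $\leadsto$ on states and a rational $T>0$ with these properties:*

1. *$u\leadsto u$ for all $u\in Q$.*
2. *If $u\leadsto w$, then a coarse solution in $Q$ leads from $u$ to $w$.*
3. *If $u\leadsto w$ and a fine solution in $Q$ leads from $w$ to $\tilde w$, then $u\leadsto\tilde w$.*
4. *If a fine solution of duration $T$ starts at $u$ and stays in $Q\cap\{|z|<R\}$, then an infinite coarse solution starts at $u$ and stays in $Q$.*

*Proof.* **Charts.** Put $\eta=(\varepsilon-\varepsilon_0)/4$. Choose a rational $r>0$ with $R+3r<R_0$ such that $f$ changes by at most $\eta$ between points of $\{|z|\le R_0\}$ at distance at most $2r$. Choose rational points $p_1,\dots,p_\ell$ in the ball $\{|z|\le R+r\}$ whose $r$-balls cover it.

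Each *chart* $j\in\{0,\dots,\ell\}$ has a core $K_j$, a region $M_j$, and a convex set $V_j$ of velocities:

$$\begin{array}{llll}
K_0=\{|z|\ge R+r\} & M_0=\{|z|\ge R\} & V_0=\mathbb R^n\\
K_j=\{|z-p_j|\le r\}\quad & M_j=\{|z-p_j|\le2r\}\quad & V_j=\{v:|v-f(p_j)|\le\varepsilon_0+\eta\}\quad & (j\ge1)
\end{array}$$

The *rim* of $M_j$ is where its defining inequality is an equality. The cores cover all states, and each core has distance $r$ from its rim. While a fine solution is in $M_j$, its velocity is almost always in $V_j$. Let $L\ge1$ be a rational bound on $|v|$ for all $v\in V_j$ with $j\ge1$.

**Links.** Use Lemma 5 to write each $Q\cap M_j$ as a union of $\delta$-convex *pieces*, where $\delta=\eta/(L+\eta)$. For a piece $A$, let $\bar A$ be the intersection of its fiberwise closure with $Q$. Then $\bar A\subseteq Q\cap M_j$. The pairs $(A,\bar A)$ and $(\bar A,A)$ are the *links* of chart $j$. Pieces and links of different charts count as different. Links have the following property:

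> $(\ast)$ Let $(D,E)$ be a link of chart $j$, let $u\in D$ and $w\in E$ be in one fiber, and let $t>0$. If $(w-u)/t$ is within distance $\eta$ of $V_j$, then a coarse solution in $Q$ of duration $t$ leads from $u$ to $w$.

To see this, traverse the curve from Definition 4 in time $t$, backwards if necessary. It stays in $Q\cap M_j$. For $j=0$ there is no constraint on its velocity. For $j\ge1$ its velocity is within $\delta(L+\eta)=\eta$ of $(w-u)/t$. So it is within $\varepsilon_0+3\eta$ of $f(p_j)$, and within $\varepsilon_0+4\eta=\varepsilon$ of the current value of $f$.

Let $m\ge1$ bound the total number of links. Partition $\mathbb R^n$ into $b$ semialgebraic *tiles*, one being $\{|x|>R_0\}$ and the others having diameter at most $\eta r/(Lm)$. The tile of a state is the tile of its $x$-coordinates. States in $M_j$ with $j\ge1$ have small tiles.

**A graph.** Its nodes are the pairs $(j,u)$ with $u\in Q\cap M_j$. A *move* along a link $(D,E)$ of chart $j$ goes from $(j,u)$ to $(j,w)$, where $u\in D$ and $w\in E$ are in one fiber and

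$$w-u\in C_j=\{tv: t\ge0,\ v\in V_j\}.$$

The cone $C_j$ is closed under addition because $V_j$ is convex. There are three kinds of edges.

- A *short move* is a move with $|w-u|<r/m$.
- A *jump* along $(D,E)$ arises from a move along $(D,E)$ of length at least $r/m$ by replacing its endpoint with any point of $E$ in the same fiber and tile.
- A *switch* goes from $(j,u)$ to $(i,u)$ if $u$ is on the rim of $M_j$ and in $K_i$.

Every move is an edge, and the edge relation is semialgebraic. Define $u\leadsto w$ iff a path leads from some node $(j,u)$ to some node $(i,w)$. Empty paths give Claim 1.

**The relation is semialgebraic.** Consider a shortest path between two nodes. It stays in one fiber. No two of its jumps use the same link and end in the same tile, because the first could go directly to the endpoint of the second. So there are at most $mb$ jumps.

In a run of consecutive short moves, no link $(D,E)$ occurs twice. Otherwise the first occurrence starts in $D$, the second ends in $E$, and the total displacement is in $C_j$, so one move would replace that part of the run. Hence a run has at most $m$ edges and total length less than $r$.

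In particular, a run cannot get from a core to its rim. So there is a jump between any two switches, and there are at most $mb+1$ switches. The path therefore has at most $(2mb+2)(m+1)$ edges. This bound gives a first-order definition of $\leadsto$.

**Claim 2.** Edges that do not change the state are realized by solutions of duration $0$. Other moves, and jumps in chart $0$, are realized by $(\ast)$. For a jump in a chart $j\ge1$, the underlying move has displacement $tv$ with $v\in V_j$ and $t\ge r/(Lm)$. Replacing its endpoint within a tile changes the mean velocity by at most $\eta$. So $(\ast)$ applies again.

**Claim 3.** Consider a fine solution in $Q$ that starts at the state of a node $(j,w)$. First suppose it stays in $M_j$. By tameness, finitely many times cut it into open segments that each lie in one piece $A$. Cut each segment once more at its midpoint. The two halves are moves along $(\bar A,A)$ and $(A,\bar A)$, because their mean velocities lie in $V_j$.

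In general, follow the solution in this way until it first meets the rim. Then switch to a chart whose core contains the current state, and continue. Each further switch requires traveling a distance of at least $r$, so only finitely many are needed.

**Claim 4.** Put $\tau=r/L$ and $T=(mb+1)\tau$, and cut the given solution $\gamma$ into $mb+1$ windows of duration $\tau$. Each window starts in a core $K_j$ with $j\ge1$. The speed of $\gamma$ is at most $L$, so the window stays in $M_j$.

Among $m+1$ equally spaced times in a window, two times $s<t$ have $\gamma(s)$ and $\gamma(t)$ in the same piece $A$ of chart $j$. Here $t-s\ge r/(Lm)$ and $\gamma(t)-\gamma(s)\in(t-s)V_j$. Two windows, with times $s_1<t_1\le s_2<t_2$, have the same piece $A$ and the same tile for $\gamma(t_1)$ and $\gamma(t_2)$.

Hence $(\gamma(t_1)-\gamma(s_2))/(t_2-s_2)$ is within $\eta$ of $V_j$. By $(\ast)$, a coarse solution in $Q$ of positive duration leads from $\gamma(s_2)$ back to $\gamma(t_1)$. Repeating the resulting cycle gives the infinite solution. ∎

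### 5.2 Safety and Liveness

Robust safety always has a semialgebraic invariant, even if the initial states touch the unsafe ones. Say that a state is *coarsely safe* for $X$ if every coarse solution in $Q$ from that state ends in $X$. Define *finely safe* accordingly.

**Lemma 7 (Safety).** *Given a semialgebraic $X$, one can compute a semialgebraic $Y$ that contains all coarsely safe states, contains only finely safe states, and satisfies $\vdash Y\to[x'=f\,\&\,Q]X$.*

*Proof.* Put

$$Y=\{u:\forall w\,(u\leadsto w\to w\in X)\}\qquad J=Q^\complement\cup\{w:\exists u\in Y\ u\leadsto w\}.$$

The first inclusion follows from Lemma 6(2), and the second from Lemma 6(1,3). Moreover, $Y\subseteq J$ and $J\cap Q\subseteq X$, and real arithmetic proves both inclusions.

Exact solutions are fine, and no solution in $Q$ starts outside $Q$. So $J\to[x'=f\,\&\,Q]J$ is valid by Lemma 6(3), and it is provable by Theorem 1. Now DW, K, and M give $\vdash Y\to[x'=f\,\&\,Q]X$. ∎

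Robust liveness reduces to safety with a clock. Lemma 6(4) supplies a deadline that is uniform over all initial states.

**Lemma 8 (Liveness).** *Given a semialgebraic $X$ and rationals $0<\varepsilon_0<\varepsilon\le1$, one can compute a semialgebraic $Y$ with*

$$\langle x'=f\,\&\,Q\rangle_\varepsilon X\subseteq Y\subseteq\langle x'=f\,\&\,Q\rangle_{\varepsilon_0}X\qquad\text{and}\qquad\vdash Y\to\langle x'=f\,\&\,Q\rangle X .$$

*Proof.* Put $R=1/\varepsilon$ and $\varepsilon_1=(\varepsilon_0+\varepsilon)/2$, and let

$$P\equiv X\wedge Q\qquad\qquad G\equiv Q\wedge\neg X\wedge|z|<R .$$

Take $T$ from Lemma 6 for the domain $G$, fine level $(\varepsilon_1,R+1)$, and coarse level $(\varepsilon,R)$. Put $T_1=(1+\varepsilon)T$ and $R_1=R+T_1$.

With a fresh clock $t$, apply Lemma 7 to the system $x'=f,t'=1\,\&\,\neg P$ and the postcondition $S\equiv G\wedge|t|<T_1$. Use fine level $(\varepsilon_0,R_1+1)$ and coarse level $(\varepsilon_1,R_1)$. Call the result $Y^+$, and put $Y=\{u:(u,0)\in Y^+\}$.

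**First inclusion.** Let $u\in\langle x'=f\,\&\,Q\rangle_\varepsilon X$. Every $\varepsilon$-solution from $u$ that avoids $P$ stays in $G$. Indeed, if it reached a state outside $Q$, no infinite extension would have a winning time. If it reached $|z|\ge R$, it could stand still there forever and have no winning time either.

Now take a coarse solution of the clocked system that starts at $(u,0)$ and avoids $P$. Cut it off at the first time with $|t|=T_1$, if there is one. Up to then, $|z|<R$ implies $|(z,t)|<R_1$. So dropping the clock gives an $\varepsilon$-solution, which stays in $G$.

Hence the error bound $\varepsilon_1$ is in force throughout. If $|t|=T_1$ were reached, the duration would be at least $T$. Lemma 6(4) would then give an infinite $\varepsilon$-solution from $u$ within $G$, which has no winning time. So no cutoff occurs and the solution ends in $S$. Thus $u\in Y$.

**Second inclusion.** Let $u\in Y$, and let $\gamma$ be an infinite $\varepsilon_0$-solution from $u$. Let $s_1$ be the smaller of $T_1$ and the first time, if any, with $|z|\ge R$. On $[0,s_1]$, the curve $(\gamma(s),s)$ is a fine solution of the clocked equations, and it ends outside $S$. So $\gamma$ meets $P$ during $[0,s_1]$.

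By tameness, the times at which it does so have a first connected component. At all earlier times, $\gamma$ is in $G\subseteq Q$ by fine safety. So every time in that component is a winning time.

**Provability.** Lemma 7 gives $\vdash Y^+\to[x'=f,t'=1\,\&\,\neg P]S$. The formula $S$ implies $\neg(t>T_1\vee|x|>R)$. So BEx, K&, and M give

$$\vdash Y^+\to\langle x'=f,t'=1\rangle X .$$

Since $S$ also implies $Q$, axiom SAR gives $\vdash Y^+\to\langle x'=f,t'=1\,\&\,Q\rangle X$. The contrapositive of DG removes the clock from the modality. Finally, $Y$ implies $\exists t\,Y^+$, and $t$ does not occur in $\langle x'=f\,\&\,Q\rangle X$. So first-order logic completes the derivation. ∎

## 6 Completeness

### 6.1 Elimination of Games

The two lemmas on differential equations extend to all hybrid games. Exact loops can require transfinite iteration [11], but the slack between two noise levels makes a finite iteration sufficient.

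**Theorem 9 (Game elimination).** *Given a dGL formula $\phi$ and rationals $0<\varepsilon_0<\varepsilon\le1$, one can compute a quantifier-free arithmetic formula $Y$ and a proof of $Y\to\phi$ such that*

$$[\![\phi]\!]_\varepsilon\subseteq Y\subseteq[\![\phi]\!]_{\varepsilon_0}.$$

*Proof.* Say that $Y$ *fits* $\phi$ if both inclusions hold and $\vdash Y\to\phi$. It suffices to compute a fitting $Y$, since a proof can then be found by search. A simultaneous structural induction computes fitting sets

- for $\phi$ and $\neg\phi$, for every formula $\phi$, and
- for $\langle\alpha\rangle X$ and $[\alpha]X$, for every game $\alpha$ and all semialgebraic $X$.

1. Literals fit themselves. For $\wedge,\vee,\exists,\forall$, apply the same operation to the fitting sets and eliminate quantifiers.

2. If $X$ fits $\psi$ and $Y$ fits $\langle\alpha\rangle X$, then $Y$ fits $\langle\alpha\rangle\psi$ by Lemma 3 and rule M. The same holds for $[\alpha]$.

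3. Assignments are handled by substitution. Tests, choices, and duals follow from their axioms and the induction hypothesis. For $\alpha;\beta$, first treat $\beta$ and then use the result as the postcondition of $\alpha$, as in Case 2.

4. For differential equations, use Lemma 8, and Lemma 7 with $R=1/\varepsilon$ and $R_0=1/\varepsilon_0$.

5. It remains to treat $\alpha^*$. Fibers now refer to the variables written by $\alpha$.

Partition $\mathbb R$ into finitely many intervals on each of which $\kappa$ varies by at most $\varepsilon-\varepsilon_0$. Call two states of a fiber *similar* if they put each written variable in the same interval and give each protected polynomial the same sign. A computable number $N$ bounds the number of similarity classes in every fiber.

Let $Z^\circ$ be the union of the classes contained in $N_{\varepsilon_0}Z$. This operation is monotone, acts on each fiber separately, and computably preserves semialgebraic sets. The triangle inequality gives

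$$N_\varepsilon Z\subseteq Z^\circ\subseteq N_{\varepsilon_0}Z\subseteq Z . \tag{2}$$

For any increasing or decreasing sequence $Y_0,\dots,Y_{N+1}$, every fiber has an index $i\le N$ such that $Y_i^\circ$ and $Y_{i+1}^\circ$ agree on it. Say that the fiber is *stable at $i$*.

**The case $\langle\alpha^*\rangle X$.** Put $Y_0=X$ and $Y_{i+1}=Y_i\cup S_i$, where $S_i$ fits $\langle\alpha\rangle Y_i^\circ$ by the induction hypothesis. Induction on $i$, using (2), gives $Y_i\subseteq\langle\alpha^*\rangle_{\varepsilon_0}X$. With M and the loop axiom, it also gives $\vdash Y_i\to\langle\alpha^*\rangle X$.

On a fiber that is stable at $i$, Lemma 3 and (2) yield

$$X\cup\langle\alpha\rangle_\varepsilon N_\varepsilon Y_{i+1}\ \subseteq\ X\cup\langle\alpha\rangle_\varepsilon Y_{i+1}^\circ\ =\ X\cup\langle\alpha\rangle_\varepsilon Y_i^\circ\ \subseteq\ Y_{i+1}.$$

So on that fiber the least fixpoint $\langle\alpha^*\rangle_\varepsilon X$ is contained in $Y_{i+1}\subseteq Y_{N+1}$. Hence $Y_{N+1}$ fits.

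**The case $[\alpha^*]X$.** Put $Y_0=X$ and $Y_{i+1}=Y_i\cap S_i$, where $S_i$ fits $[\alpha]Y_i^\circ$. Induction on $i$, using (2), gives $[\alpha^*]_\varepsilon X\subseteq Y_i$.

Let $P_i$ be the union of the fibers that are stable at $i$. It has a computable quantifier-free definition that mentions no variable written by $\alpha$. Put

$$Y=\bigcup_{i\le N}(P_i\cap Y_{i+1}).$$

The $P_i$ cover all states, so $[\alpha^*]_\varepsilon X\subseteq Y\subseteq X$. On the fibers in $P_i$,

$$Y_i^\circ=Y_{i+1}^\circ\subseteq N_{\varepsilon_0}Y\subseteq Y . \tag{3}$$

Since $Y_{i+1}\subseteq S_i\subseteq[\alpha]_{\varepsilon_0}Y_i^\circ$, Lemma 3 and (3) give $Y\subseteq[\alpha]_{\varepsilon_0}N_{\varepsilon_0}Y$. So $Y$ is contained in the greatest fixpoint $[\alpha^*]_{\varepsilon_0}X$.

For provability, real arithmetic proves $P_i\to(Y_i^\circ\to Y)$ by (3). Lemma 2 gives $\vdash P_i\to([\alpha]Y_i^\circ\to[\alpha]Y)$. Also $\vdash Y_{i+1}\to[\alpha]Y_i^\circ$, because $S_i$ fits. Together these yield $\vdash Y\to X\wedge[\alpha]Y$. Loop induction gives $\vdash Y\to[\alpha^*]X$. ∎

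### 6.2 Robust Completeness

Decidable real arithmetic can now take the place of the oracle.

**Theorem 10 (Robust completeness).** *Every robustly valid dGL formula is provable.*

*Proof.* By Lemma 3, $[\![\phi]\!]_\varepsilon=\mathbb R^d$ for some rational $\varepsilon$. Apply Theorem 9 with $\varepsilon_0=\varepsilon/2$. The resulting $Y$ is valid, so real arithmetic proves it. Modus ponens with $Y\to\phi$ proves $\phi$. ∎

By soundness, robustly valid formulas are valid. The *margin* of $\phi$ is the supremum of all $\varepsilon\in(0,1]$ with $[\![\phi]\!]_\varepsilon=\mathbb R^d$, or $0$ if there are none.

**Corollary 11 (Computable margins).** *There is an algorithm that, given $\phi$ and a rational $\varepsilon\in(0,1]$, always terminates with either a proof of $\phi$ or a real algebraic state outside $[\![\phi]\!]_\varepsilon$. The margin of $\phi$ can be computed from $\phi$ to any precision.*

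*Proof.* Compute $Y$ for $\varepsilon_0<\varepsilon$ and decide its validity. If it is valid, then $\phi$ has a proof and its margin is at least $\varepsilon_0$. Otherwise one can compute a real algebraic state outside $Y$, which is outside $[\![\phi]\!]_\varepsilon$, and the margin is at most $\varepsilon$. Repeating this test at the trisection points of an interval approximates the margin. ∎

For a syntactic class of games, robustness is automatic, so completeness holds for the ordinary semantics. *Open* formulas and games are given by

$$\phi,\psi::= e>0\mid\phi\wedge\psi\mid\phi\vee\psi\mid\exists x\,\phi\mid\forall x{\in}[a,b]\,\phi\mid\langle\alpha\rangle\phi$$

$$\alpha,\beta::= x:=e\mid ?\phi\mid(?\neg\phi)^d\mid x'=f\,\&\,O\mid(x'=f\,\&\,C)^d\mid\alpha\cup\beta\mid(\alpha^d\cup\beta^d)^d\mid\alpha;\beta\mid\alpha^*$$

Here $a,b$ are rational and $O$ defines an open set. Demon's differential equation must contain a clock $t'=1$, and $C$ must define a closed set on which its variables are bounded.

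**Corollary 12 (Open games).** *Let $\phi$ be open and let the arithmetic formula $I$ define a compact set of states. If $I\to\phi$ is valid, then it is robustly valid and hence provable.*

*Proof.* Say that a family $(X_\varepsilon)$, growing as $\varepsilon$ decreases, *exhausts* $X$ if the interiors of its members cover $X$. Every compact subset of $X$ then lies in the interior of one member. So it suffices to show two claims by simultaneous induction:

- $([\![\phi]\!]_\varepsilon)$ exhausts $[\![\phi]\!]$.
- If $(X_\varepsilon)$ exhausts $X$, then $(\langle\alpha\rangle_\varepsilon X_\varepsilon)$ exhausts $\langle\alpha\rangle X$.

Inequalities and assignments follow by continuity, and bounded universal quantifiers by compactness. Only differential equations and loops need further argument.

By Grönwall's inequality, $\varepsilon$-solutions from states near $u$ stay uniformly close to the exact solution $\gamma$ from $u$ on any compact interval of existence, provided $\varepsilon$ is small. This settles Angel's differential equations, because $O$ is open.

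For Demon's differential equations, a state outside $C$ has a neighborhood outside $C$, where the claim is vacuous. If $u\in C$, then $\gamma$ leaves $C$, because bounded solutions exist forever and the clock is unbounded. Let $s_0$ be the infimum of its times outside $C$. The compact arc $\gamma([0,s_0])$ lies in $C$, hence in $X$. So there is an $s_1>s_0$ with $\gamma(s_1)\notin C$ such that $\gamma([0,s_1])$ lies in the interior of one $X_\varepsilon$. Nearby noisy solutions leave $C$ by time $s_1$ and stay in that $X_\varepsilon$ until then.

For a loop, put $Z_\varepsilon=\langle\alpha^*\rangle_\varepsilon X_\varepsilon$, and let $Z$ be the union of the interiors of these sets. Then $(N_\varepsilon Z_\varepsilon)$ exhausts $Z$. The induction hypothesis and the fixpoint equation give $X\cup\langle\alpha\rangle Z\subseteq Z$. Hence $\langle\alpha^*\rangle X\subseteq Z$. ∎

### 6.3 Limits

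Theorem 10 cannot be improved to a decision procedure. It also needs both kinds of noise, and it needs the noise between rounds to grow for large values. Take the set of protected polynomials to be empty.

**Theorem 13 (Limits of completeness).** *Robust validity is $\Sigma^0_1$-complete. No sound calculus with recursively enumerable theorems proves all robustly valid formulas after either of these changes:*

1. *Noise between rounds is omitted, or is limited to an absolute error $\varepsilon$ in each variable.*
2. *Noisy solutions must satisfy the differential equation exactly while $|z|<1/\varepsilon$.*

*Proof.* Robust validity is recursively enumerable. It holds iff, for some $k\ge1$, the formula $Y$ computed for $\varepsilon=1/k$ and $\varepsilon_0=1/(k+1)$ is valid.

Represent a two-counter machine with a program counter $q$ and variables $u,v,w$, where counter values $m,n$ correspond to $u=2^mw$ and $v=2^nw$. Let $I$ be $q=0\wedge u=v=w=1$. One round $\alpha$ selects instruction $i$ by the test $|q-i|<\frac12$ and executes it. It doubles or halves $u$ to change the first counter, and distinguishes zero from nonzero by the tests $2u<3w$ and $2u>3w$. The second counter is treated likewise. The round then assigns the next instruction to $q$ and multiplies $u,v,w$ by $4$. Let $H$ be the test formula of the halting instruction.

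The formula $I\to\langle\alpha^*\rangle H$ is valid iff the machine halts. By Corollary 12, it is then robustly valid. This proves $\Sigma^0_1$-hardness.

For the first change, the exact values of $u,v,w$ after round $k$ are at least $4^k$. So absolute errors $\varepsilon$ cause summable relative errors. For a small fixed $\varepsilon$, all three values remain between $0.9$ and $1.1$ times their exact values forever, and all tests have their intended outcome. Hence $I\to[\alpha^*]\neg H$ is robustly valid if the machine does not halt, and invalid if it does. A calculus as described would enumerate the nonhalting machines.

For the second change, adapt the definition of the integers by rotation [10]:

$$\langle x:=1;\ y:=0;\ s:=1;\ x'=-y,\ y'=x,\ s'=-s^2\rangle\,\big(y=0\wedge s(1+a)=1\big)$$

This formula says $a\in\pi\mathbb N$. Its solution has norm less than $2$, so the formula and its negation keep their exact meaning for $\varepsilon\le\frac12$. Dividing by the least positive element defines $\mathbb N$. A calculus as described would therefore enumerate the true sentences of arithmetic on $\mathbb N$. ∎

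## 7 Related Work

The completeness theorems for dGL in [11, 13], and for its recent three-player extension [3], are relative to differentially expressive logics. They cover all valid formulas, but do not say which of them an implementation can prove. Theorem 10 uses the same game axioms and needs only decidable arithmetic.

The closest results without an oracle concern one player. Platzer and Tan prove every true semialgebraic invariant [16], and their liveness axioms reduce reachability to safety [19]. This paper relies on both and supplies the invariants and deadlines that they take as input. Platzer and Qian prove completeness for open properties of compact initial value problems [14]. A later preprint of theirs, cited here from memory, treats robust safety over bounded time without separation of the initial and unsafe sets [15]. Abou El Wafa and Platzer prove completeness for robust reachability formulas of hybrid systems [1], and Corollary 12 is an analogue for games. Theorem 10 additionally covers safety for unbounded time, arbitrary semialgebraic domains, and alternating loops of both players.

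The idea that noise makes verification effective goes back at least to Fränzle [5] and to Asarin and Bouajjani [2]. It underlies Ratschan's quasi-decidability of safety [17] and Liu's robustly complete abstractions for discrete-time control [9]. The treatment of loops in Theorem 9 adapts this finite-abstraction idea. The $\delta$-decision procedures of Gao, Avigad, and Clarke [6] have a guarantee similar to Corollary 11, but they perturb atomic formulas and bound all quantifiers. Ratschan's converse theorem [18] obtains barrier certificates from robust safety under boundedness and separation assumptions. Lemma 7 obtains semialgebraic invariants without separation and within exact evolution domains.

Lemma 4 is essentially due to Kurdyka [7]. Kurdyka and Orro [8] decompose subanalytic sets into pieces whose points are joined by curves of nearly minimal length. Lemma 5 controls the velocity of such curves throughout, which is what noisy solutions require. To the best of my knowledge, Lemma 6 and the resulting elimination and completeness theorems for hybrid games are new.

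## 8 Conclusion and Future Work

Up to an arbitrarily small change of the noise level, every concrete dGL formula reduces to real arithmetic, and the existing axioms prove the reduction correct. A true property of a hybrid game can therefore be unprovable only if it fails at every positive noise level. The required proofs use semialgebraic invariants, finite unrollings, and explicit deadlines.

The construction is effective, but no useful complexity bound is claimed. Robustness is also only sufficient for provability, as exact conservation laws can be provable without being robust. A natural next question is whether elimination survives when noise is proportional to the motion and vanishes at equilibria. That would bring asymptotic stability and Zeno behavior within the scope of a completeness theorem.

## References

[1] N. Abou El Wafa and A. Platzer. Complete robust hybrid systems reachability. arXiv:2602.22853, 2026.

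[2] E. Asarin and A. Bouajjani. Perturbed Turing machines and hybrid systems. In *LICS*, 2001.

[3] J. Butte and A. Platzer. Three-player differential game logic. arXiv:2607.22359, 2026.

[4] L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.

[5] M. Fränzle. Analysis of hybrid systems: An ounce of realism can save an infinity of states. In *CSL*, 1999.

[6] S. Gao, J. Avigad, and E. M. Clarke. Delta-decidability over the reals. In *LICS*, 2012.

[7] K. Kurdyka. On a subanalytic stratification satisfying a Whitney property with exponent 1. In *Real Algebraic Geometry*, Lecture Notes in Mathematics 1524. Springer, 1992.

[8] K. Kurdyka and P. Orro. Distance géodésique sur un sous-analytique. *Rev. Mat. Univ. Complut. Madrid* 10, 1997.

[9] J. Liu. Robust abstractions for control synthesis: Completeness via robustness for linear-time properties. In *HSCC*, 2017.

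[10] A. Platzer. Differential dynamic logic for hybrid systems. *J. Autom. Reasoning* 41(2), 2008.

[11] A. Platzer. Differential game logic. *ACM Trans. Comput. Log.* 17(1), 2015.

[12] A. Platzer. A complete uniform substitution calculus for differential dynamic logic. *J. Autom. Reasoning* 59(2), 2017.

[13] A. Platzer. Uniform substitution for differential game logic. In *IJCAR*, 2018.

[14] A. Platzer and L. Qian. Axiomatization of compact initial value problems: Open properties. *J. ACM*, 2025.

[15] A. Platzer and L. Qian. Differential equation inductive robustness axiomatization. Preprint (cited from memory).

[16] A. Platzer and Y. K. Tan. Differential equation invariance axiomatization. *J. ACM* 67(1), 2020.

[17] S. Ratschan. Safety verification of non-linear hybrid systems is quasi-decidable. *Formal Methods Syst. Des.* 44(1), 2014.

[18] S. Ratschan. Converse theorems for safety and barrier certificates. *IEEE Trans. Autom. Control* 63(8), 2018.

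[19] Y. K. Tan and A. Platzer. An axiomatic approach to existence and liveness for differential equations. *Formal Aspects Comput.* 33, 2021.

[20] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 2nd edition, 1951.
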